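\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fD}{\mathfrak D}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Universal ternary lattices over totally real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Kitaoka's conjecture for classical ternary lattices that need not be free. We prove that such a lattice is universal only over $\Q(\sqrt2)$, $\Q(\sqrt3)$ or $\Q(\sqrt5)$, provided that the ground field has odd discriminant, or has a nonsquare totally positive unit, or is such that $(2)$ is a proper power of a principal ideal. The degree is arbitrary and the proof is elementary. As an application, we show that no classical form over $\Q(\sqrt5)$, and no diagonal form over $\Q(\sqrt2)$ or $\Q(\sqrt3)$, of any rank, is universal over a proper totally real extension.
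\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a totally real number field of degree $n$. Write $\cO$ for its ring of integers and $\cO^+$ for the set of totally positive elements of $\cO$. A \emph{lattice} is a finitely generated torsion-free $\cO$-module $L$ with a totally positive definite symmetric bilinear form $B$, and we put $Q(v)=B(v,v)$. The lattice is \emph{classical} if $B(L,L)\subseteq\cO$, and \emph{universal} if $Q(L\smallsetminus\{0\})=\cO^+$. Quadratic forms correspond to free lattices.

Maass \cite{Ma} discovered that the sum of three squares is universal over $\Q(\sqrt5)$. Siegel \cite{Si} showed that no sum of squares is universal over a totally real field other than $\Q$ and $\Q(\sqrt5)$. Kitaoka conjectured that only finitely many $K$ admit a universal classical ternary form. Chan, Kim and Raghavan \cite{CKR} found that the quadratic fields with this property are
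\begin{equation}\label{eq:three}
\Q(\sqrt2),\qquad \Q(\sqrt3),\qquad \Q(\sqrt5).
\end{equation}
Kala and Yatsyna \cite{KY2} obtained finiteness in each degree. Fields of odd discriminant were treated by Kala, Kramer and Kr\'asensk\'y \cite{KKK}, and quartic fields by Kramer and Kr\'asensk\'y \cite{KK}. Very recently, Kala, Kominers, Oller and Yatsyna \cite{KKOY} proved that no field outside \eqref{eq:three} has a universal classical ternary form.

Kramer and Kr\'asensk\'y \cite[Conjecture~1.2]{KK} predict the same answer for all classical ternary lattices. The arguments of \cite{CKR,KKK} depend on freeness, and the introduction of \cite{KKK} points out the difficulty of removing it. The distinction does seem to matter for non-classical lattices: over $\Q(\sqrt{10})$ and $\Q(\sqrt{65})$, the only ternary candidates for universality are non-free (see \cite{KKPYZ} and \cite[Section~1]{KK}). Our main result is the following.

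\begin{thm}\label{thm:main}
Let $L$ be a universal classical ternary lattice over $K$. Assume that at least one of the following conditions holds:
\begin{enumerate}
\item[(a)] $2$ is unramified in $K$;
\item[(b)] some totally positive unit of $K$ is not a square;
\item[(c)] $2\cO=\pi^m\cO$ for some $\pi\in\cO$ and $m\ge2$;
\item[(d)] $L$ is free.
\end{enumerate}
Then $K$ is one of the fields \eqref{eq:three}.
\end{thm}

In particular, the conjecture of Kramer and Kr\'asensk\'y holds for every field of odd discriminant, and for every field containing $\sqrt2$ or $\sqrt3$.

\begin{rem}
Case (d) is the theorem of \cite{KKOY}. We need it for (a) and (c), and we include a short independent proof. We do not know whether the method of \cite{KKOY} applies to non-free lattices. Theorem~\ref{thm:main} falls short of the full conjecture for lattices: it says nothing about non-free lattices over fields for which (a), (b) and (c) all fail.
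\end{rem}

The proof has two steps. We first show that the small indecomposable elements of $\cO^+$ generate rational powers of the ideal $2\cO$. We then determine the fields with this property by examining the edges of the convex hull of $\cO^+$ at the vertex $1$. The second step extends Siegel's theorem and makes no reference to the rank.

It therefore applies to the \emph{lifting problem}, which asks when a form defined over a subfield $F$ is universal over $K$. Kala, Kim and Lee \cite{KKL} proved that there are finitely many such $K$ of each degree, and classified some relative quadratic cases. Ternary forms over $\Q(\sqrt2)$ are considered in \cite{KK}. The next theorem bounds neither the rank nor the degree.

\begin{thm}\label{thm:lift}
Let $F$ be one of the fields \eqref{eq:three}, and let $K\supsetneq F$ be totally real. No diagonal form with coefficients in $\cO_F$ is universal over $K$. If $F=\Q(\sqrt5)$, then no classical form with coefficients in $\cO_F$ is universal over $K$.
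\end{thm}

Section~\ref{sec:prelim} collects some facts on indecomposable integers. The edges of the convex hull are studied in Section~\ref{sec:strategy}, and the resulting classification of fields is given in Section~\ref{sec:pure}. Section~\ref{sec:partI} proves cases (b) and (d) of Theorem~\ref{thm:main}, and Section~\ref{sec:partII} proves cases (a) and (c). We finish with the lifting problem in Section~\ref{sec:lift}.

\section{Preliminaries on indecomposable integers}\label{sec:prelim}

We write $\alpha\succ\beta$ if $\alpha-\beta$ is totally positive, and $\varphi=(1+\sqrt5)/2$. An element of $\cO^+$ is \emph{indecomposable} if it is not a sum of two elements of $\cO^+$. By Minkowski's theorem, indecomposables have bounded norm, so they are finite in number up to totally positive units.

Let $U$ be the unit group of $\cO$ and $U^+=U\cap\cO^+$. The signatures of units form a subgroup of index $[U^+:U^2]$ in $\{\pm1\}^n$. If $U^+=U^2$, then every nonzero $x\in\cO$ has a totally positive associate, which we denote by $x^+$.

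Put $\nm{x}=|\Nm_{K/\Q}(x)|^{1/n}$. For $\alpha,\beta\succ0$, H\"older's inequality gives
\begin{equation}\label{eq:norm}
\nm{\alpha+\beta}\ge\nm\alpha+\nm\beta,\quad\text{with equality only if }\alpha/\beta\in\Q.
\end{equation}
Hence an element $\alpha\in\cO^+$ with $\nm\alpha\le2$ is either indecomposable or twice a unit, and $1+1$ is the only decomposition of $2$.

\begin{lem}\label{lem:prop}
Let $w$ be indecomposable, and let $t,\eta\in\cO^+$ satisfy $\eta t^2\prec4w$. Then $t$ is indecomposable. Every divisor of $w$ in $\cO^+$ is indecomposable as well.
\end{lem}

\begin{proof}
If $t=t_1+t_2$ with $t_i\in\cO^+$, then $4t_1t_2\preceq t^2$, so $\eta t_1t_2\prec w$. The second assertion is clear.
\end{proof}

The $n$ embeddings $K\to\overline\Q_2$ give $n$ \emph{dyadic valuations} $\nu$, counted with multiplicity and normalized by $\nu(2)=1$.

\begin{defn}
An element $x\in K^\times$ is \emph{pure of exponent} $r\in\Q$ if it is a unit at every odd prime and $\nu(x)=r$ for every dyadic $\nu$.
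\end{defn}

In this case $\nm x=2^r$. The exponents form a group $\frac1m\Z$. From now on $m$ denotes this integer, and $\pi$ is a pure element of exponent $1/m$. Thus condition (c) means $m\ge2$, and a pure integer is either a unit or divisible by $\pi$. A pure indecomposable has exponent in $[0,1)$. When $U^+=U^2$, we choose $\pi\succ0$, with $\pi=2$ if $m=1$. Then $\pi$ is not a square, and the totally positive pure elements are the $\pi^ju^2$ with $u\in U$.

\begin{lem}\label{lem:chain}
Let $x_0,x_1,\dots$ be an infinite sequence in $K^\times$ with every $x_{j+1}^2/x_j$ pure. Then $x_0$ is pure.
\end{lem}

\begin{proof}
Each step halves the order of $x_j$ at every odd prime, and also every difference $\nu(x_j)-\nu'(x_j)$. These numbers lie in $\frac1{n!}\Z$, so they vanish.
\end{proof}

The next lemma rests on a special case of an inequality of Schinzel \cite{Sc}.

\begin{lem}\label{lem:five}
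If every indecomposable is pure, then so is every $\alpha\in\cO^+$ with $\nm\alpha<\sqrt5$.
\end{lem}

\begin{proof}
If $\alpha$ decomposes, then it is a sum of exactly two indecomposables by \eqref{eq:norm}. One of them divides the other, so $\alpha=w(1+\beta)$ with $w$ pure and $\beta\in\cO^+$. If $\beta\ne1$, then $\nm{1+\beta}^2=\nm{4\beta+(1-\beta)^2}\ge5$. Hence $\alpha=2w$.
\end{proof}

\begin{lem}\label{lem:ram}
If $\fp$ is a prime with $\fp^2\mid2$, then some indecomposable is not a square modulo $\fp^2$.
\end{lem}

\begin{proof}
The squares form a proper additive subgroup of $\cO/\fp^2$, whereas the indecomposables generate $\cO$.
\end{proof}

We also need a classical consequence of Hilbert reciprocity (cf.~\cite{AF}).

\begin{lem}\label{lem:rec}
Suppose that $U^+=U^2$, and that $d\in\cO^+$ generates the square of an ideal. Then $d\in K_\fp^{\times2}(1+4\cO_\fp)$ for every $\fp\mid2$. In particular, $d$ is a square modulo $4$.
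\end{lem}

\begin{proof}
The group $V=\prod_{\fp\mid2}\cO_\fp^\times/\cO_\fp^{\times2}(1+4\cO_\fp)$ has order $2^n$, and the product of the dyadic Hilbert symbols defines a pairing on it \cite[Section~63]{OM}. On $U/U^2$ this pairing equals the product of the real symbols. The latter is nondegenerate, since units of all signatures exist. So $U/U^2\to V$ is an isomorphism, and the pairing on $V$ is nondegenerate. The element $d$ has even order everywhere and thus defines a class in $V$. By reciprocity this class is orthogonal to $U$, so it is trivial.
\end{proof}

\section{The general strategy}\label{sec:strategy}

The boundary of the convex hull of $\cO^+$ is known as the sail of $K$. See \cite{KM} for its relation to indecomposables. We only need a few of its properties, which we prove directly.

Let $\sigma_1,\dots,\sigma_n$ be the real embeddings of $K$, and put $T_\delta(x)=\sum_i\delta_i\sigma_i(x)$ for $\delta\in\R^n$. For $\delta\in\R_{>0}^n$, let $\mu(\delta)$ be the minimum of $T_\delta$ on $\cO^+$. The \emph{height} of $\alpha\in\cO^+$ is
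\[
h(\alpha)=\inf_{\delta\in\R_{>0}^n}T_\delta(\alpha)/\mu(\delta),
\]
and we call $\alpha$ \emph{low} if $h(\alpha)<2$. We have $h(2\alpha)=2h(\alpha)$ and
\begin{equation}\label{eq:h}
h(\alpha+\beta)\ge h(\alpha)+h(\beta),\qquad 1\le h(\alpha)\le\nm\alpha,\qquad h(\alpha\beta)\ge h(\alpha)h(\beta).
\end{equation}
For the bound $h(\alpha)\le\nm\alpha$, take $\delta_i=\sigma_i(\alpha)^{-1}$ and use the inequality of the means. For the last bound, note that $T_\delta(\alpha\beta)\ge h(\alpha)\mu(\delta\beta)$, and that $T_{\delta\beta}(\gamma)\ge h(\beta)\mu(\delta\gamma)\ge h(\beta)\mu(\delta)$ for all $\gamma\in\cO^+$. It follows that $h$ is invariant under $U^+$ and that low elements are indecomposable.

\begin{defn}
An element $\beta\ne1$ of $\cO^+$ is a \emph{neighbor of $1$} if, for some $\delta\in\R_{>0}^n$ and $J\ge1$, the minimum $\mu(\delta)$ is attained exactly at the points $1+j(\beta-1)$ with $j=0,\dots,J$.
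\end{defn}

A neighbor $\beta$ is low and irrational. Moreover, $\beta-1$ is not divisible by a rational integer $j>1$, since $1+(\beta-1)/j$ would be a further minimizer.

\begin{lem}\label{lem:edge}
For every subfield $F\subsetneq K$, some neighbor of $1$ lies outside $F$.
\end{lem}

\begin{proof}
Choose a nonzero $\eta\in\R^n$ with $T_\eta(F)=0$, and put $\delta_s=(1,\dots,1)+s\eta$. On $F$, the function $T_{\delta_s}$ is the trace. The trace attains its minimum $n$ on $\cO^+$ only at $1$.

Since $T_\eta(1)=0$, there is a first $s_1>0$ at which some coordinate of $\delta_s$ vanishes, say the $i$-th. By Dirichlet's theorem there is a unit $u$ with $|\sigma_j(u)|<1$ for all $j\ne i$. Then $T_{\delta_{s_2}}(u^2)<n$ for some $0<s_2<s_1$. Only finitely many $\alpha\in\cO^+$ satisfy $T_{\delta_s}(\alpha)\le n$ for some $s\in[0,s_2]$. Hence there is a least $s>0$ for which this happens with $\alpha\ne1$.

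For this $s$, the set $S$ of minimizers is finite, $S\ne\{1\}$, and $S\cap F=\{1\}$. The point $1$ is a vertex of the convex hull of $S$. Choose an edge at this vertex, and a linear form whose minimum on $S$ is attained exactly along that edge. Add a small multiple of this form to $T_{\delta_s}$. The minimizers are now the points of $\cO$ on the edge, and the first one after $1$ is the required neighbor.
\end{proof}

\begin{lem}\label{lem:perturb}
Let $\beta$ be a neighbor of $1$, and let $t\in\cO$ not be a rational multiple of $\beta-1$. After replacing $t$ by $-t$ if necessary, every totally positive element $1+\beta-jt$ with $j\in\Z_{>0}$ is low.
\end{lem}

\begin{proof}
A small change of $\delta$ inside the hyperplane $T_\delta(\beta-1)=0$ preserves the set of minimizers. So we may assume that $T_\delta(t)>0$, and then $T_\delta(1+\beta-jt)<2\mu(\delta)$.
\end{proof}

Let $k\ge2$ be maximal such that $\lambda=2+\zeta+\zeta^{-1}$ lies in $K$, where $\zeta$ is a primitive $2^k$-th root of unity. Then $\lambda$ is totally positive, pure of exponent at most $1$, and not a square. Also $K(\zeta)=K(i)$. Let $N$ be the number of roots of unity in $K(i)$. The use of $1-s+s^2$ in the following proof goes back to Siegel \cite{Si}.

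\begin{prop}\label{prop:edge}
Suppose that every low element is pure, and let $\beta$ be a neighbor of $1$.
\begin{enumerate}
\item If $\beta$ is a square, then $\beta\in\Q(\sqrt5)$.
\item If $\lambda\beta$ is a square and $\beta$ is not a unit, then $\beta\in\Q(\lambda)$.
\item If $\lambda=2$, $2\beta$ is a square and $\beta$ is a unit, then $\beta$ lies in $\Q(\sqrt3)$ or in $\Q(\zeta_N+\zeta_N^{-1})$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $\beta=s^2$. Suppose first that $\beta-1=js$ with $j\in\Q$. Then $X^2-jX-1$ is the minimal polynomial of $s$, so $j\in\Z$. As $j$ divides $\beta-1$, we get $j=\pm1$ and $\beta=\varphi^{\pm2}$.

Otherwise, by Lemma~\ref{lem:perturb} we may assume that $\gamma=1-s+s^2$ and $(1-s)^2$ are low, hence pure. Then $\kappa=\gamma^3/(s^2(1-s)^2)$ is pure of exponent less than $3$. The identity
\[
4\gamma^3-27s^2(1-s)^2=\bigl((s+1)(s-2)(2s-1)\bigr)^2
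\]
shows that $\kappa\succeq27/4$. So the exponent exceeds $2$, and $\kappa/4$ is an integer with $\nm{\kappa/4}<2$. But $\kappa/4\succ1$, which contradicts \eqref{eq:norm}.

(2) and (3). Write $\lambda\beta=t^2$, so that $t^2\prec4\beta$. Suppose first that $\beta-1=jt$ with $j\in\Q$. In case (2) this is impossible, because $\nu(\beta-1)=0$ and $0<\nu(t)<1$. In case (3), the number $2j^2=\beta+\beta^{-1}-2$ is an integer. Hence $j\in\Z$, so $j=\pm1$ and $\beta=2\pm\sqrt3$.

Otherwise, we may assume that $\gamma=1+\beta-t$ is low, hence pure of exponent less than $1$. Put $\omega=t/(1+\zeta^{-1})\in K(i)$. Then
\[
\omega+\bar\omega=t,\qquad\omega\bar\omega=\beta,\qquad\omega=\zeta\bar\omega,
\]
and $z=1-\omega$ is an algebraic integer with $z\bar z=\gamma$. We claim that $\xi=z/\bar z$ is a unit. In case (2) we have $\nu(\gamma)=0$, so $z$ itself is a unit. In case (3) we have $(z-\bar z)^2=-2\beta$. Thus $\nu(z-\bar z)=1/2$ and $\nu(z)+\nu(\bar z)<1$ for every dyadic valuation of $K(i)$. This forces $\nu(z)=\nu(\bar z)$, which proves the claim.

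Since $K(i)$ is a CM-field, $\xi$ is a root of unity by Kronecker's theorem. The equation $z=\xi\bar z$ reads
\[
1-\xi=\bar\omega(\zeta-\xi).
\]
Hence $\xi\ne\zeta$, and $\beta\in\Q(\zeta,\xi)\cap K$. This proves (3). In case (2), the same equation gives $\nu(1-\xi)>0$. So $\xi$ has $2$-power order, and it is a power of $\zeta$ by the maximality of $k$.
\end{proof}

\section{Fields with pure indecomposables}\label{sec:pure}

\begin{prop}\label{prop:I}
Suppose that $U^+=U^2$ and that every low element is pure. Then $K$ is $\Q$, $\Q(\sqrt2)$, $\Q(\sqrt5)$ or $\Q(\zeta_{16}+\zeta_{16}^{-1})$. The last field does not occur if every indecomposable is pure.
\end{prop}

\begin{proof}
A neighbor $\beta$ of $1$ is pure. If it is not a square, then both $\beta$ and $\lambda$ are odd powers of $\pi$ up to squares of units. So part (1) or (2) of Proposition~\ref{prop:edge} applies to every neighbor. By Lemma~\ref{lem:edge}, $K=\Q(\lambda)$ or $K=\Q(\lambda,\sqrt5)$.

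By \eqref{eq:h}, every nonzero $x\in\cO$ with $\nm x<2$ is pure. Since $\nm{\sqrt2+\sqrt5}=\sqrt3$, the field $K$ cannot contain both $\sqrt2$ and $\sqrt5$. If $k\ge5$, then $K$ contains a root $\theta$ of $((X^2-2)^2-2)^2-2$, and $\nm{1+2\theta}=223^{1/8}<2$. So $k\le4$. If $k=4$, then $K$ contains a root $\theta$ of $(X^2-2)^2-2$, and $\nm{1+2\theta}=17^{1/4}<\sqrt5$. The last assertion now follows from Lemma~\ref{lem:five}.
\end{proof}

\begin{prop}\label{prop:II}
Let $\varepsilon\in U^+\smallsetminus U^2$. Suppose that $2\varepsilon$ is a square, and that every indecomposable has the form $x^2$ or $\varepsilon x^2$. Then $K=\Q(\sqrt3)$.
\end{prop}

\begin{proof}
We have $[U^+:U^2]=2$, $m\ge2$ and $\sqrt2\notin K$. No associate of $\pi$ is totally positive. Indeed, it would be indecomposable, hence a unit times a square, contrary to the definition of $m$. So for every nonzero $x$, some associate of $x$ or of $\pi x$ is totally positive.

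Let $w=ux^2$ be indecomposable, with $u\in U^+$, and let $t$ be such an associate. Then $2w/t^2\in\cO^+$, so $t$ is indecomposable by Lemma~\ref{lem:prop}. Iterating and applying Lemma~\ref{lem:chain}, we see that every indecomposable is pure. By Lemma~\ref{lem:five}, so is every nonzero $x\in\cO$ with $\nm x<\sqrt{5/2}$.

If $q\mid N$, where $q=9$ or $q\ge7$ is prime, then $\alpha=2-\zeta_q-\zeta_q^{-1}\in\cO^+$ is not pure and $\nm\alpha\le7^{1/3}<2$. If $5\mid N$, then $x=i(\zeta_5-\zeta_5^{-1})\in\cO$ is not pure and $\nm x=5^{1/4}<\sqrt{5/2}$. Both are impossible, so $N\mid12$. By Proposition~\ref{prop:edge} and Lemma~\ref{lem:edge}, $K$ is generated by a subset of $\{\sqrt3,\sqrt5\}$.

The fields $\Q$ and $\Q(\sqrt5)$ satisfy $U^+=U^2$. In $\Q(\sqrt3,\sqrt5)$ we have $m=2$, and $\varphi+\sqrt3$ is a unit with the same signs as $1+\sqrt3$. There $\pi$ has a totally positive associate. Only $\Q(\sqrt3)$ remains.
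\end{proof}

\section{Universal ternary lattices: part I}\label{sec:partI}

In this section and the next, $L$ is a universal classical ternary lattice over $K$. It is well known that this forces $K\ne\Q$.

Suppose that $\varepsilon\in U^+\smallsetminus U^2$. By \cite[Proposition~2.5 and Theorem~3.1(c),(e)]{KKK}, which do not assume freeness, $2\varepsilon$ is a square and every indecomposable has the form $x^2$ or $\varepsilon x^2$. Thus Theorem~\ref{thm:main}(b) follows from Proposition~\ref{prop:II}.

We assume until the end of Section~\ref{sec:partII} that $U^+=U^2$. A vector with $Q=1$ splits $L$, so $L=\langle1\rangle\perp M$ with $M$ binary. Comparing Steinitz classes, we see that $M$ is free if and only if $L$ is. Every nonsquare indecomposable is a value of $M$. If $m\ge2$, then $\pi$ is such an element. If $m=1$, then the only decomposition of $\pi$ is $1+1$. So either there exists $e\in M$ with $Q(e)=\pi$, or $m=1$ and $M$ represents $1$. In the first case, for $v\in M$ we write
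\begin{equation}\label{eq:yD}
\pi Q(v)=y(v)^2+D(v),\qquad y(v)=B(e,v).
\end{equation}
Here $D(v)\in\cO^+$ unless $v\in Ke$, and the nonzero values of $D$ lie in a single square class.

In the next lemma we ask $L$ to represent a multiple of its own determinant. This device is taken from \cite{KKK}.

\begin{lem}\label{lem:two}
Suppose that $L$ is free. There is a set $\mathcal M\subseteq\cO^2$ such that every nonsquare indecomposable equals $(a^2+b^2)/\pi$ for some $(a,b)\in\mathcal M$, and $ab'\equiv a'b\pmod\pi$ for all $(a,b),(a',b')\in\mathcal M$.
\end{lem}

\begin{proof}
Fix a basis of $M$, with Gram determinant $\Delta$. Suppose first that $e$ exists. Then $D(v)=\Delta z(v)^2$, where $z(v)=\det(e,v)\in\cO$. Write $\Delta=x_0^2+Q(v_0)$. By \eqref{eq:yD},
\[
\Delta\bigl(\pi-z(v_0)^2\bigr)=\pi x_0^2+y(v_0)^2.
\]
As $\pi$ is not a square, we get $z(v_0)^2\prec\pi$. So either $z(v_0)=0$, or $\pi=2$ and $z(v_0)^2=1$. In the first case $v_0=ce$ with $c\in K$, so $\Delta=x_0^2+\pi c^2$ and $cz(v)=\det(v_0,v)\in\cO$. In the second case $\Delta=y(v_0)^2+2x_0^2$. In both cases there are $\rho\in\cO$ and $c\in K$ such that
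\[
Q(v)=\frac{y(v)^2+(\rho z(v))^2}{\pi}+(cz(v))^2,\qquad cz(v)\in\cO
\]
for all $v\in M$. The last term vanishes if $Q(v)$ is a nonsquare indecomposable. Take $\mathcal M=\{(y(v),\rho z(v))\}$. The congruence follows from $y(v)z(v')-y(v')z(v)=\pi\det(v,v')$.

Now suppose that $\pi=2$ and $L\simeq\langle1,1,\Delta\rangle$. Write $2\Delta=x_0^2+y_0^2+\Delta z_0^2$. Then $z_0^2\in\{0,1\}$. So $2\Delta$ or $\Delta$ is a sum of two squares, and in either case $2\Delta=a_0^2+b_0^2$ with $a_0,b_0\in\cO$. Take $\mathcal M=\cO\cdot(a_0,b_0)$.
\end{proof}

\begin{prop}\label{prop:free}
If $L$ is free, then every indecomposable is pure.
\end{prop}

\begin{proof}
For an indecomposable $w=(a^2+b^2)/\pi$, put $t_\pm=a\pm b$. Then
\begin{equation}\label{eq:t}
t_\pm^2=\pi w\pm2ab,\qquad t_+^2+t_-^2=2\pi w.
\end{equation}
If both $t_\pm$ are nonzero, then both $t_\pm^+$ are indecomposable by Lemma~\ref{lem:prop}, and one of them satisfies $\nm{t_\pm}^2\le\nm{\pi w}$.

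\emph{The case $m\ge2$.} Let $\nu_0(x)$ be the least dyadic valuation of $x$, and put $E(x)=\log_2\nm x-\nu_0(x)$. For a nonzero integer $x$ we have $E(x)\ge0$, with equality exactly when $x$ is pure. Suppose that $w$ is a nonpure indecomposable with $E(w)$ minimal. We may divide it by a power of $\pi$ so that $\nu_0(w)<1/m$. It is not a square, since taking a square root halves $E$. As $1/m+\nu_0(w)<1$, equation \eqref{eq:t} shows that $t_\pm\ne0$ and
\[
\nu_0(t_\pm)=\tfrac12\bigl(\tfrac1m+\nu_0(w)\bigr)\in\bigl(0,\tfrac1m\bigr).
\]
So neither of $t_\pm$ is pure, and one of them has $E(t_\pm)\le E(w)/2$. This is a contradiction.

\emph{The case $m=1$.} Suppose that $w_0=(a^2+b^2)/2$ is a nonunit indecomposable with $W=\nm{w_0}$ minimal. It is not a square, so the $t_\pm$ are nonzero. They are nonunits by \eqref{eq:t}, so $W^2\le2W$. Hence $W\le2$, and every nonzero nonunit $x$ has $\nm x\ge W$. The integers $w_0\pm ab=t_\pm^2/2$ are nonunits because $m=1$. Applying \eqref{eq:norm} to $w_0^2=(w_0+ab)(w_0-ab)+(ab)^2$, we get $ab=0$. Thus $2w_0$ is a square.

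Put $\bar\nu=\min(\nu,1)$, and let $A(x)$ be the mean of $\bar\nu(x)$ over the $n$ dyadic valuations. This time we set $E(x)=\log_2\nm x-A(x)\ge0$. We claim that
\begin{equation}\label{eq:claim}
E(w)>E(w_0)/2
\end{equation}
for every indecomposable $w$ such that neither $w$ nor $2w$ is a square.

Write $2w=a^2+b^2$ with $(a,b)\in\mathcal M$. We first show that, for every $\nu$,
\begin{equation}\label{eq:loss}
\nu(ab)\ge\bar\nu(w)-\bar\nu(w_0)/2.
\end{equation}
We may assume that $\nu(ab)<\bar\nu(w)$. Then $\nu(a)=\nu(b)$ and $\nu(t_+^2)=1+2\nu(b)$, so the ramification index $\ell$ of $\nu$ is even. Let $w'=(a'^2+b'^2)/2$, with $(a',b')\in\mathcal M$, be any nonsquare indecomposable such that $\nu(w')<1$. Extend $\nu$ to $K(i)$, and put $q=a+bi$ and $q'=a'+b'i$. From $q\bar q=2w$ and $q\equiv\bar q\pmod2$ we get $\nu(q)\ge(1+\bar\nu(w))/2$. In the same way, $\nu(q')=(1+\nu(w'))/2$. Since $bq'\equiv b'q\pmod2$, it follows that
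\[
\nu(ab)=2\nu(b)\ge\bar\nu(w)-\nu(w').
\]
In particular, every nonsquare indecomposable has positive valuation. Since $2w_0$ is a square and $\ell$ is even, this gives $\bar\nu(w_0)\ge2/\ell$. By Lemma~\ref{lem:ram}, we can choose $w'$ with $\nu(w')\le1/\ell$. This proves \eqref{eq:loss}.

Now $w^2=(ab)^2+c^2$, where $c=(a^2-b^2)/2\in\cO$, and both terms are nonzero. So $c$ also satisfies the bound \eqref{eq:loss}, and \eqref{eq:norm} yields
\[
\nm w^2\ge2\cdot4^{A(w)-A(w_0)/2}.
\]
Equality would force $w^2=2c^2$, which is impossible as $m=1$. Hence $E(w)>(1-A(w_0))/2\ge E(w_0)/2$, which is \eqref{eq:claim}.

Whenever $w_j$ or $2w_j$ is a square $x^2$, put $w_{j+1}=x^+$. Then $w_{j+1}$ is indecomposable and $E(w_{j+1})\le E(w_j)/2$. By \eqref{eq:claim}, the sequence starting from $w_0$ never stops. So $w_0$ is pure by Lemma~\ref{lem:chain}. Being a nonunit, it is divisible by $2$, which is absurd.
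\end{proof}

Theorem~\ref{thm:main}(d) follows from Propositions~\ref{prop:free} and~\ref{prop:I}.

\section{Universal ternary lattices: part II}\label{sec:partII}

We keep the notation of Section~\ref{sec:partI}. The determinant of a non-free lattice is only an ideal, so the proof of Lemma~\ref{lem:two} breaks down. We replace it by estimates for heights.

\begin{prop}\label{prop:nonfree}
If $m\ge2$ or $2$ is unramified, then every low element is pure.
\end{prop}

The proof occupies the rest of the section. Enlarging $M$ preserves universality, so we may assume that $M$ is maximal among the classical lattices on $KM$. By Proposition~\ref{prop:free}, we may also assume that $M$ is not free.

Suppose that the least height $h_0$ of a nonpure element of $\cO^+$ is less than $2$. Fix a nonpure $w$ of height $h_0$, with $\nm w$ as small as possible. By \eqref{eq:h}, $w$ is not a square and is not divisible by $\pi$. In particular, it is a value of $M$.

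\begin{lem}\label{lem:unit}
If $\pi w=x^2+d$ with $0\ne x\in\cO$ and $d\in\cO^+\smallsetminus U$, then $x$ is a unit.
\end{lem}

\begin{proof}
Neither $x$ nor $d$ is divisible by $\pi$, since otherwise $w=x^2/\pi+d/\pi$ decomposes. So if $x$ is not a unit, then $x^+$ and $d$ are nonpure. We have $h(x^+)^2+h(d)\le h(\pi w)\le2h_0$, which forces $h(x^+)=h(d)=h_0=1$. The choice of $w$ then gives $\nm w^2+\nm w\le2\nm w$, which is false.
\end{proof}

\begin{lem}\label{lem:mid}
If $2$ is unramified and $2w=x^2+d$ with $x\in U$ and $d\in\cO^+$, then $d\cO$ is not the square of an ideal.
\end{lem}

\begin{proof}
Otherwise $d$ is a square modulo $4$ by Lemma~\ref{lem:rec}. Since $d\equiv x^2\pmod2$ and $2$ is unramified, we get $d\equiv x^2\pmod4$. Thus
\[
w_1=(3x^2+d)/4,\qquad w_2=(x^2+3d)/4
\]
lie in $\cO^+$ and have sum $2w$. As $w$ is not a square, $d\ne x^2$. So the $w_i$ are distinct, and they are nonunits by \eqref{eq:norm}. A nonunit is nonpure or divisible by $2$, so its height is at least $h_0$. Hence both $w_i$ are nonpure of height $h_0$, and $\nm{w_i}\ge\nm w$. The case of equality in \eqref{eq:norm} now gives $w_1=w_2$, a contradiction.
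\end{proof}

The \emph{norm ideal} of a lattice is the ideal generated by its values. If a lattice of rank one has norm ideal $\cO$, then each of its nonzero values generates the square of an ideal.

\subsection{The case where $2$ is unramified and $M$ represents $1$}\label{sec:A}
Here $L=\langle1,1\rangle\perp P$, and $w$ is a value of $P$. The lattice $P$ represents no unit, since it is not free. Write $2w=x^2+y^2+d$ with $d\in Q(P)$.

If $d=0$, then $x\equiv y\pmod2$. In that case $w$ is a sum of two squares, hence a square. So $d\ne0$ and $h(d)\ge h_0$. Since $2h_0<2+h_0$, we may assume that $y=0$. Then $x\ne0$, because $2$ is not a square. By Lemma~\ref{lem:unit}, $x^2=2w-d$ is a unit, so $P$ has norm ideal $\cO$. This contradicts Lemma~\ref{lem:mid}.

\medskip
In all remaining cases there exists $e\in M$ with $Q(e)=\pi$. Put $\fy=B(e,M)$, an ideal dividing $\pi$. Let $\fp\mid2$ be prime to $\fy$, and choose $f\in M_\fp$ with $B(e,f)=1$. The Gram determinant of $e,f$ is a unit, so they form a basis of $M_\fp$. It follows that
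\begin{equation}\label{eq:perp}
y(v)=0\quad\Longrightarrow\quad v\in\cO_\fp e+\pi M_\fp\ \text{ and }\ Q(v)\in\pi\cO_\fp.
\end{equation}

\subsection{The case $\fy=\cO$}
Here $M\cap Ke=\cO e$, and $D$ is a quadratic form on the non-free rank one lattice $P=M/\cO e$. Let $\fD$ be its norm ideal. If $y(v)=1$, then $D(v)\equiv-1\pmod\pi$, so $\fD$ is prime to $2$. At odd primes $e$ splits $M$, so $\fD$ is squarefree by the maximality of $M$. By \eqref{eq:perp}, $y(v)=0$ implies $Q(v)\in\pi\fD$.

Write $w=Q(v)$. Since $\pi\nmid w$, both $y=y(v)$ and $d=D(v)$ are nonzero. As $P$ is not free, $d$ is not a unit. So $y$ is a unit by Lemma~\ref{lem:unit}.

\begin{lem}
We have $\fD=\cO$.
\end{lem}

\begin{proof}
Suppose not. Put $\pi'=2/\pi$ and $\fD^+=\fD\cap\cO^+$. Call $\alpha\in\fD^+$ \emph{rigid} if $\alpha+\alpha$ is the only way to write $2\alpha$ as a sum of two elements of $\fD^+$. A divisor in $\fD^+$ of a rigid element is rigid. We show by induction on the norm that $h(\pi'\alpha)\ge3$ for every rigid $\alpha$.

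Write $\alpha=x^2+Q(v_1)$. Then
\[
2\alpha=\bigl(2x^2+\pi'y(v_1)^2\bigr)+\pi'D(v_1),
\]
and both terms lie in $\fD$. Either the first term vanishes, or the second vanishes, or both equal $\alpha$. Accordingly,
\[
\alpha\in\pi\fD,\qquad\text{or}\qquad\alpha=x^2+\pi c^2,\qquad\text{or}\qquad\alpha=2x^2+\pi'c^2,
\]
with $c\in\cO$. In the last two cases, \eqref{eq:h} gives $h(\pi'\alpha)\ge3$ if $xc\ne0$. If one of $x,c$ vanishes, then the other lies in $\fD$, because $\fD$ is odd and squarefree. So in all other situations $\alpha$ has a divisor of smaller norm in $\fD^+$, and the induction hypothesis applies.

Given $\delta$, consider the finite set on which $\alpha\mapsto T_\delta(\pi'\alpha)$ attains its minimum over $\fD^+$. An extreme point of this set is rigid. Hence $T_\delta(\pi'd)\ge3\mu(\delta)$ for all $\delta$. From $2w=\pi'y^2+\pi'd$ we obtain $2h_0\ge4$, a contradiction.
\end{proof}

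Thus $d\cO$ is the square of an ideal. If $2$ is unramified, this contradicts Lemma~\ref{lem:mid}. So let $m\ge2$. By Lemma~\ref{lem:rec}, $\pi w=y^2+d$ is a square modulo $2$, so it lies in $\fp^2$ for every $\fp\mid2$. Since $\pi\nmid w$, there is a prime $\fp$ with $\fp^2\mid\pi$.

At this prime $Q(ae+bf)\equiv b^2Q(f)\pmod{\fp^2}$, and $Q(f)$ is not a square modulo $\fp^2$ by Lemma~\ref{lem:ram}. Write $d=x^2+Q(v_1)$. Then $Q(v_1)$ is a square modulo $\fp^2$, so it lies in $\fp^2$. As $d\equiv-y^2\pmod\pi$ is a unit at $\fp$, we have $x\ne0$. Also $v_1\ne0$, because a rank one lattice of norm ideal $\cO$ that represents a nonzero square is free. Consider
\[
\pi w=y^2+x^2+Q(v_1).
\]
Since $w$ is indecomposable, $\pi$ does not divide the nonunit $Q(v_1)$. So $Q(v_1)$ is not pure, and $2h_0\ge2+h_0$. This is a contradiction.

\subsection{The case where $\fy\ne\cO$ and $2$ is unramified}
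We first claim that $\fy$ contains no indecomposable. Suppose that $\alpha$ is one of least norm. It is not divisible by $2$. It is not a square, because $\fy$ is squarefree. So $\alpha=Q(v)$ with $v\in M$. If $D(v)=0$, then $\alpha=2c^2$ with $c\in K$, and necessarily $c\in\cO$. If $y(v)=0$, then $2\mid\alpha$ by \eqref{eq:perp}. So both are nonzero. Then $y(v)^+\in\fy$ is indecomposable by Lemma~\ref{lem:prop}, and $\nm{y(v)}^2\le2\nm\alpha-1<\nm\alpha^2$. This proves the claim.

Write $w=Q(v)$ and $2w=x^2+Q(v_1)$. Since $w$ is not a square, we have $y(v)^2\prec4w$ and $y(v_1)^2\prec4w$. By Lemma~\ref{lem:prop} and the claim, both $v$ and $v_1$ lie in the rank one lattice $P=M\cap e^\perp$. Now $x\ne0$ because $2$ is not a square, and $v_1\ne0$ because $2\nmid w$. By Section~\ref{sec:A}, $Q(v_1)$ is not a unit. So $x$ is a unit by Lemma~\ref{lem:unit}, and $P$ has norm ideal $\cO$. This again contradicts Lemma~\ref{lem:mid}.

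\subsection{The case where $\fy\ne\cO$ and $m\ge2$}
Here $\nm\pi\le\sqrt2$, and $y(v)$ is never a unit. We work with a nonpure indecomposable $\alpha$ for which $W=\nm\alpha$ is least. It is neither a square nor divisible by $\pi$.

Suppose that $Q(v)$ is indecomposable and that $y(v)D(v)\ne0$. Then $\pi\nmid y(v)$, so $y(v)^+$ is a nonpure indecomposable. Therefore
\begin{equation}\label{eq:glued}
\nm{\pi Q(v)}\ge W^2+\nm{D(v)}.
\end{equation}

First assume that $\pi\alpha$ is a square $x^2$. Then $x^+$ is a nonpure indecomposable, so $W\le\nm\pi$. Put $\alpha_0=\alpha$, and put $\alpha_{j+1}=x^+$ whenever $\alpha_j$ or $\pi\alpha_j$ is a square $x^2$. All terms satisfy $\nm{\alpha_j}\le\nm\pi$. By Lemma~\ref{lem:chain}, the sequence stops at some $\alpha'$, which lies in neither of the square classes $1$ and $\pi$. Write $\alpha'=Q(v')$. Then $D(v')\ne0$, so $y(v')=0$ by \eqref{eq:glued}. Thus the square class $d$ of $D$ differs from $1$ and $\pi$, and $\alpha'$ lies in the class $\pi d$.

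The product $\alpha\alpha'$ lies in the class $d$, whose elements are all nonpure. It satisfies $\nm{\alpha\alpha'}\le2$, so it is an indecomposable $Q(v)$. As $d$ differs from $\pi$ and $\pi d$, we have $y(v)D(v)\ne0$. Moreover $\nm{D(v)}\ge W$, since $D(v)$ is nonpure and $W<2$. Now \eqref{eq:glued} gives $2W\ge W^2+W$, which is false.

Hence $\pi\alpha$ is not a square. By \eqref{eq:glued}, $\alpha$ is a value of $P=M\cap e^\perp$. Write $\pi\alpha=x^2+Q(v_1)$, where $v_1\ne0$. Then
\[
\pi^2\alpha=\pi x^2+y_1^2+D(v_1),\qquad y_1=y(v_1).
\]
As $\alpha$ is not a square, $y_1^2\prec\pi^2\alpha$. If $y_1\ne0$, then $y_1^+$ is indecomposable and $\nm{y_1}^2\le2W-1<W^2$. So $y_1$ is a pure nonunit, and $(y_1/\pi)^2\prec\alpha$ contradicts the indecomposability of $\alpha$. Thus $v_1\in P$, and $x\ne0$ because $\pi$ is not a square. The same argument shows that $x$ is pure and not divisible by $\pi$. So $x$ is a unit, and $P$ has norm ideal $\cO$. Consequently $M=(M\cap Ke)\perp P$.

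Fix $\fp\mid2$, and let $\kappa$ be the value of a generator of $M_\fp\cap K_\fp e$. By Lemma~\ref{lem:rec}, the values of $P$ are squares modulo $4$. So Lemma~\ref{lem:ram} shows that $\kappa=a^2+\rho$ with $a\in\cO_\fp$ and $\ord_\fp\rho=1$. Applying Lemma~\ref{lem:rec} to $\alpha$, we get $\pi\alpha\in\kappa z^2(1+4\cO_\fp)$ for some $z\in\cO_\fp$. On the other hand, $\pi\alpha=x^2+Q(v_1)$ is a square modulo $2$. Hence so is $\rho z^2$, which has odd order. It follows that
\[
2\ord_\fp z\ge m\ord_\fp\pi-1\ge2\ord_\fp\pi-1,
\]
and therefore $\ord_\fp z\ge\ord_\fp\pi$. As $\fp$ is arbitrary, $\pi\mid\alpha$. This contradiction completes the proof of Proposition~\ref{prop:nonfree}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cases (b) and (d) were settled in Section~\ref{sec:partI}. In cases (a) and (c) we may assume that $U^+=U^2$. By Proposition~\ref{prop:nonfree}, $K$ is one of the four fields in Proposition~\ref{prop:I}. All of them have class number one, so $L$ is free and case (d) applies.
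\end{proof}

\section{The lifting problem}\label{sec:lift}

We now prove Theorem~\ref{thm:lift}. In each case we assume that a form of the stated kind is universal over $K\supseteq F$, and we show that $K=F$.

\subsection{Diagonal forms over $\Q(\sqrt2)$ and $\Q(\sqrt3)$}
Write each coefficient as a sum of indecomposables of $F$. Then every indecomposable of $K$ has the form $ax^2$, with $x\in\cO$ and $a$ indecomposable in $F$. Up to squares of units, the indecomposables of $\Q(\sqrt2)$ are $1$ and $2+\sqrt2$, and those of $\Q(\sqrt3)$ are $1$ and $\varepsilon=2+\sqrt3$.

If $F=\Q(\sqrt3)$ and $\varepsilon$ is not a square in $K$, then Proposition~\ref{prop:II} applies, since $2\varepsilon=(1+\sqrt3)^2$. In the other cases $U^+=U^2$. Passing repeatedly from $ax^2$ to its divisor $x^+$, we see from Lemma~\ref{lem:chain} that every indecomposable is pure. By Proposition~\ref{prop:I}, $K$ has degree at most $2$.

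\subsection{Classical forms over $\Q(\sqrt5)$}
It suffices to show that every low element is a square. For then $U^+=U^2$, low elements are units by \eqref{eq:h}, and Proposition~\ref{prop:I} gives $K=F$. We use Kitaoka's method of bounding minima of tensor products by Hermite constants \cite[Chapter~7]{Ki}. His results were brought into the lifting problem in \cite{KY1}.

Let $w$ be a nonsquare indecomposable. Write $w=\sum_{i,j=1}^ra_{ij}x_ix_j$, where $x_i\in\cO$, the matrix $A=(a_{ij})$ is symmetric and totally positive definite over $\cO_F$, and $r$ is minimal. Since $\cO_F$ is a principal ideal domain, the $x_i$ are linearly independent over $F$. The form $A$ does not represent $1$, as otherwise we could split off a square and lower $r$. Its values are not all divisible by $2$, as otherwise $2\mid w$. Also $r\ge2$, because every totally positive integer of $F$ is a sum of squares \cite{Ma}.

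Fix $\delta\in\R_{>0}^n$. For each real embedding $\tau$ of $F$, let $G_\tau$ be the positive definite matrix with entries $\sum_{\sigma_l|_F=\tau}\delta_l\sigma_l(x_ix_j)$. Put $g=\prod_\tau\det G_\tau$ and $\Delta=\Nm_{F/\Q}(\det A)$. The inequality of the means gives
\[
T_\delta(w)=\sum_\tau\operatorname{tr}\bigl(\tau(A)G_\tau\bigr)\ge2r(\Delta g)^{1/2r}.
\]
The $\Z$-lattice $\sum_i\cO_Fx_i$ with the form $T_\delta(x^2)$ has rank $2r$, determinant $5^rg$ and minimum at least $\mu(\delta)$. Therefore
\begin{equation}\label{eq:hermite}
h(w)\ge c_r\Delta^{1/2r},\qquad c_r=\frac{2r}{\sqrt5\,\gamma_{2r}},
\end{equation}
where $\gamma_{2r}$ is Hermite's constant. We have $\gamma_4=\sqrt2$, $\gamma_6=(64/3)^{1/6}$ and $\gamma_8=2$, and Blichfeldt's bound gives $\gamma_{2r}\le0.6367\,((r+1)!)^{1/r}$ (see \cite[Chapter~1]{CS}). Hence
\[
c_2>1.26,\qquad c_3>1.61,\qquad c_4>1.78,\qquad c_5>1.88,
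\]
and $c_r>2$ for $r\ge6$, since an easy induction gives $(r+1)!\le(0.7r)^r$ in that range.

Being a norm from $F$, the integer $\Delta$ is $1$, $4$, $5$ or at least $9$. So \eqref{eq:hermite} shows that $h(w)\ge2$, unless
\begin{equation}\label{eq:small}
\Delta=1\text{ and }r\le5,\qquad\text{or}\qquad\Delta\in\{4,5\}\text{ and }r=2.
\end{equation}
To exclude these, put $\operatorname{t}(a)=\Tr_{F/\Q}(a/(\sqrt5\varphi))$, so that $\operatorname{t}(b+c\varphi^2)=b+c$ for $b,c\in\Z$. The form $\operatorname{t}\circ A$ makes $\cO_F^r$ into an integral $\Z$-lattice $\Lambda$ of rank $2r$ and determinant $\Delta$. The only totally positive integers $a$ of $F$ with $\operatorname{t}(a)=1$ are $1$ and $\varphi^2$, so $\Lambda$ has minimum at least $2$. If $\operatorname{t}(a)$ and $\operatorname{t}(\varphi^2a)$ are both even, then $2\mid a$, so $\Lambda$ is odd. But the integral lattices of minimum at least $2$ whose rank and determinant satisfy \eqref{eq:small} are $E_8$, $D_4$ and $A_4$ \cite[Chapters~15 and~16]{CS}, and these are even. Hence $w$ is not low, and Theorem~\ref{thm:lift} is proved.

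\end{document}
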